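# Algebraic dancing cones: rigidity up to degree five and uniqueness of the sextic

Claude

*Autonomous unpublished manuscript*

**Abstract.** A path geometry on a surface determines a field of "dancing" cones on the four-manifold of non-incident pairs (point, path). Dunajski showed that these cones are quadratic only for the flat geometry, and gave a non-flat example with sextic cones. We prove that the cones of a smooth path geometry are algebraic if and only if the geometry itself is locally algebraic, and we give a formula for their degree. We deduce that degree at most five forces flatness, that Dunajski's example is the only one of degree six up to duality and real form, and that degree seven does not occur. In degree eight there are continuous moduli.

## 1. Introduction

### Setting

A *path geometry* consists of $C^\infty$ surfaces $U$ (points) and $Z$ (paths) and a hypersurface $I\subset U\times Z$ (flags). Both projections of $I$ must be submersions, and their kernels must span a contact distribution. Each $z\in Z$ is a curve in $U$. Each $u\in U$ gives a curve $\hat u\subset Z$, the *pencil* of paths through $u$. Exchanging $U$ and $Z$ gives the *dual* geometry. We work with germs at a flag $(u_0,z_0)$.

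For a flag $(u,z)$, let $p(u,z)\in\mathbb P(T_uU)$ be the direction of $z$ at $u$, and let $q(u,z)\in\mathbb P(T_zZ)$ be the direction of $\hat u$ at $z$. By the contact condition, both $(u,p)$ and $(z,q)$ are local coordinates on $I$. In coordinates $(x,y)$ on $U$ and $(\alpha,\beta)$ on $Z$, we regard $p$ and $q$ as slopes. The paths and the pencils are then the solutions of equations
$$y''=F(x,y,y'),\qquad \beta''=G(\alpha,\beta,\beta').$$
The germ is *flat* if it is equivalent to $y''=0$.

A *zigzag* is a quadruple $(u,w,v,z)$ such that $(u,w)$, $(v,w)$ and $(v,z)$ are flags. Put
$$s=p(u,w),\qquad t=q(v,z).$$
For a non-incident pair $(u,z)$, the pairs $(s,t)$ arising from zigzags form a curve
$$D_{u,z}\subset\mathbb P(T_uU)\times\mathbb P(T_zZ).$$
The *dancing cone* at $(u,z)$ consists of the vectors $(\dot u,\dot z)$ with $\dot u\in s$ and $\dot z\in t$ for some $(s,t)\in D_{u,z}$. This is the definition in [D, Definition 2.2 and §4].

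### Known results

For the flat geometry, the dancing cones are the null cones of the $\mathrm{SL}_3$-invariant metric studied by Bor, Hernández Lamoneda and Nurowski [BHN]. Dunajski's rigidity theorem [D, Theorem 2.3] is the converse: quadratic dancing cones force flatness. He also showed that the centred ellipses of area $\pi$, which solve $y''=(xy'-y)^3$, have sextic cones [D, Theorem 2.4].

Kryński and Makhmali [KM2] study the same construction under the name of Lewy curves. They characterise the resulting three-dimensional path geometries and treat the torsion-free case, which corresponds to quadratic cones. They prove that Lewy curves are the chains of a (para-)CR structure only in the flat case.

For non-quadratic cones, [KM1], [K] and [FK] treat structures whose cones are all projectively equivalent to one fixed surface. Frelik and Kryński [FK] prove rigidity for such structures when they arise from ODEs and the surface is a generic ruled surface. We make no assumption of this kind. I know of no earlier classification of dancing cones of any degree greater than two.

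### New results

A germ has *algebraic cones* if, for some representative, each dancing cone lies in a proper real algebraic subset of $T_uU\oplus T_zZ$. We assume neither a bound on the degrees nor any regularity of the equations in $(u,z)$. A *Nash function* on a box is a real-analytic function that is algebraic over the polynomials.

**Theorem 1.** *A smooth germ of a path geometry has algebraic cones if and only if, in suitable smooth coordinates on $U$ and $Z$, its incidence relation is $y=f(x,\alpha,\beta)$ with $f$ Nash.*

We call such a germ *algebraic*. We show in §3 that, at a general zigzag, $D_{u,z}$ is then an arc of an irreducible complex curve of a fixed *bidegree* $(d_U,d_Z)$. Here $d_U$ is the degree of its equation in $\dot u$, and $d_Z$ is the degree in $\dot z$. The *degree* of the cones is $d=d_U+d_Z$.

**Theorem 2.** *Every algebraic germ has a complex projective model (in the sense of §3) for which*
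$$(d_U,d_Z)=(bm,\,an).$$
*Here $m$ is the number of paths through two general points, and $n$ is the number of common points of two general paths. The number $a$ counts the paths through a general point in a general direction, and $b$ is the same number for the dual geometry.*

**Theorem 3.** *Suppose that an algebraic germ has $d\le7$, or has $\min(d_U,d_Z)\le2$. Then exactly one of the following holds, and each case occurs.*

1. *The bidegree is $(1,1)$ and the germ is flat.*
2. *The bidegree is $(4,2)$, and on a dense open set of flags the geometry is locally equivalent to $y''=\pm(xy'-y)^3$.*
3. *The bidegree is $(2,4)$, and the dual geometry is as in case 2.*

*For $d=8$ there is a three-parameter family of pairwise inequivalent germs.*

The plus sign in case 2 gives Dunajski's ellipses, and the minus sign gives centred hyperbolas.

**Corollary 4.** *If every dancing cone of a smooth path geometry lies in an algebraic hypersurface of degree at most five, then the geometry is locally flat. Five cannot be replaced by six.*

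Dunajski's theorem is the case of degree two.

### Quoted facts

Besides standard projective algebraic geometry [H, Ha], we use the following.

- **(F1)** The property that $F$ is a polynomial of degree at most three in the slope is independent of coordinates. A germ is flat if and only if both $F$ and $G$ have this property [T, C].
- **(F2)** The local point symmetry algebra of a non-flat holomorphic second-order ODE has dimension at most three [T].
- **(F3)** A $C^\infty$ function $f$ on a box that satisfies a nonzero polynomial relation $Q(x,f(x))=0$ is Nash. Indeed, it is continuous and hence semialgebraic, so [BCR, Proposition 8.1.8] applies.

## 2. Proof of Theorem 1

We need a version of the classical theorem on separate algebraicity [BM]; see also [KKE].

**Lemma 2.1.** *A $C^\infty$ function on a box that is Nash in each variable separately is Nash.*

*Proof.* By induction, it suffices to treat a function $f(x,y)$ that is Nash in each of two groups of variables.

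For each $e$, consider the set of $x$ for which $f(x,\cdot)$ satisfies a nonzero polynomial relation of degree at most $e$. This set is closed, as one sees by normalising the coefficients. By Baire's theorem it contains a box for some $e$.

Let $M(x,y)$ be the vector of monomials of degree at most $e$ in $(y,f(x,y))$. For fixed $x$ in that box, the vectors $M(x,y)$ span a proper subspace. Near an $x$ where its dimension is maximal, this subspace has a basis $M(x,y_1),\dots,M(x,y_k)$ with the $y_j$ fixed. These vectors are Nash in $x$. Cramer's rule gives a nonzero Nash covector $c(x)$ with $c(x)\cdot M(x,y)=0$ for all $y$.

This is a polynomial relation between $y$ and $f$ with coefficients in a finite extension of $\mathbb R(x)$. Taking its norm and clearing denominators gives a nonzero polynomial $Q$ with $Q(x,y,f)=0$ for all $y$ and for $x$ in an open set. By analyticity in $x$, the relation holds everywhere. Now apply (F3). ∎

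After shrinking the representative, *two distinct paths meet at most once, and transversally, and the same holds for pencils.* To see this, write the paths as $y=f(x,\alpha,\beta)$ with $f(0,\alpha,\beta)=\beta$ and $f_x(0,\alpha,\beta)=\alpha$. The difference of two paths is $\Delta\alpha\,g_1(x)+\Delta\beta\,g_2(x)$, where $g_1,g_2$ are averages of $f_\alpha,f_\beta$. Near the base flag we have $g_2>0$ and $(g_1/g_2)'>0$. This proves the claim for paths, and the claim for pencils is dual.

Assume that the cones are algebraic. Parametrise each path $z$ by $q(\cdot,z)$, and each pencil $\hat u$ by $p(u,\cdot)$.

Let $(u,w,v,z)$ be a zigzag with $u\notin z$. Then $w\ne z$ and $v\ne u$. By transversality, $w\leftrightarrow v$ is a local diffeomorphism between $\hat u$ and $z$, which we call a *perspectivity*. In the chosen parameters its graph lies in $D_{u,z}$.

The dancing cone is invariant under separate scalings of $\dot u$ and $\dot z$. So if a polynomial vanishes on it, its bihomogeneous components do too. Hence $D_{u,z}$ lies in an algebraic curve. By (F3), **every perspectivity is Nash**, in both directions.

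We now choose coordinates. Take two distinct paths $w_1,w_2\ne z_0$ through $u_0$, and points $u_i\ne u_0$ on $w_i$. For $v$ near $u_0$, let $w_i(v)$ be the path joining $u_i$ to $v$, and put
$$x_i(v)=p(u_i,w_i(v)).$$
Each $x_i$ restricts to a local parameter on $z_0$. The level curves through $u_0$ are $w_1$ and $w_2$, which are transversal. Thus $(x_1,x_2)$ are coordinates at $u_0$.

Dually, take distinct points $v_1,v_2\ne u_0$ on $z_0$, and paths $z_j\ne z_0$ through $v_j$. For $w$ near $z_0$, put
$$v_j(w)=w\cap z_j,\qquad \alpha_j(w)=q(v_j(w),z_j).$$
Then $(\alpha_1,\alpha_2)$ are coordinates at $z_0$.

On a small box, the relation $v\in w$ takes the form $x_2=f(x_1,\alpha_1,\alpha_2)$ with $f$ smooth. We check that $f$ is separately Nash.

- Fix $\alpha_1,\alpha_2$. This fixes $w$, and $x_1\mapsto x_2$ is the composition of perspectivities $\hat u_1\to w\to\hat u_2$.
- Fix $x_1,\alpha_2$. This fixes the path $w_1(v)$ and the point $v_2(w)$. The map $\alpha_1\mapsto x_2$ is the composition of perspectivities
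$$z_1\longrightarrow\widehat{v_2(w)}\longrightarrow w_1(v)\longrightarrow\hat u_2,\qquad v_1(w)\mapsto w\mapsto v\mapsto w_2(v).$$
- The variable $\alpha_2$ is treated in the same way.

The required non-incidences are $u_i\notin z_0$, $v_2\notin z_1$, $v_1\notin z_2$, $v_j\notin w_1$ and $u_2\notin w_1$. They hold because distinct paths meet at most once, and they persist nearby. By Lemma 2.1, $f$ is Nash.

Conversely, suppose that $f$ is Nash. On a box representative, each $D_{u,z}$ is semialgebraic of dimension at most one, so it lies in an algebraic curve. A change of coordinates acts linearly on each tangent space and preserves this property. ∎

## 3. Complex models and the bidegree

Fix an algebraic germ $y=f(x,\alpha,\beta)$, with coordinates ordered so that $f_\beta\neq0$. Let $L_*=\mathbb C(x,\alpha,\beta,f)$, a field of meromorphic germs, and let $\overline L$ be an algebraic closure. The derivations
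$$X=\partial_x,\qquad V=\partial_\alpha-(f_\alpha/f_\beta)\,\partial_\beta,$$
along the paths and along the pencils, extend uniquely to $\overline L$. The fields $A=\ker V$ and $B=\ker X$ are the algebraic closures of $\mathbb C(x,y)$ and $\mathbb C(\alpha,\beta)$. By the contact condition, $p\notin A$ and $q\notin B$.

Any transcendence basis $x,y$ of $A$ may serve as coordinates, with $p=Xy/Xx$ and $F=Xp/Xx$. The same holds for $B$. The usual transformation rules apply: $p$ changes by a Möbius map, and $F$ changes by an affine map whose coefficients are rational in $p$. In particular, (F1) can be tested in any such coordinates.

**Definition.** A *model* is a subfield $L\subset\overline L$, finitely generated over $\mathbb C$, such that $K_U=L\cap A$ and $K_Z=L\cap B$ both have transcendence degree two.

The field $L_*$ is a model, and so is the compositum of two models. When working in a model, we take coordinates from $K_U$ and $K_Z$.

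From now on, $U$ and $Z$ denote smooth complex projective surfaces with function fields $K_U$ and $K_Z$, and $I$ denotes a threefold with function field $L$. Since $K_U$ and $K_Z$ are algebraically closed in $L$, the maps $\mu:I\dashrightarrow U$ and $\nu:I\dashrightarrow Z$ have irreducible general fibres. For the same reason, $L$ is linearly disjoint from $A$ over $K_U$, and from $B$ over $K_Z$.

Choose a dense open set $I^\circ\subset I$ on which $\mu$ and $\nu$ are smooth morphisms with distinct kernels, and on which the maps to $\mathbb P(TU)$ and $\mathbb P(TZ)$ are étale. Define
$$a=[L:K_U(p)],\qquad b=[L:K_Z(q)],$$
$$m=\deg(I^\circ\times_ZI^\circ\to U\times U),\qquad n=\deg(I^\circ\times_UI^\circ\to Z\times Z).$$
These fibre products are irreducible, being smooth over an irreducible variety with irreducible general fibre. The last map is étale wherever the two paths have different directions, so $n$ is a positive integer. The same holds for $m$.

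The zigzag variety $N=I^\circ\times_ZI^\circ\times_UI^\circ$ is irreducible for the same reason, and has dimension five. Recording only the first flag and $z$ gives a map $N\to I^\circ\times Z$ of degree $n$. Hence
$$\deg\big((u,s,z):N\to\mathbb P(TU)\times Z\big)=an,\qquad \deg\big((u,z,t):N\to U\times\mathbb P(TZ)\big)=bm.\tag{1}$$

Let $\mathcal D\subset\mathbb P(TU)\times\mathbb P(TZ)$ be the closure of the image of $N$. It is an irreducible hypersurface. The components of its general fibre over $U\times Z$ are permuted transitively by monodromy, so they have a common bidegree $(d_U,d_Z)$.

An inclusion of models induces generically étale maps of the surfaces and of the zigzag varieties. These maps identify the components of the general fibres. So the bidegree does not depend on the model. By (1), every model satisfies
$$(bm,an)=k\,(d_U,d_Z),\tag{2}$$
where the positive integer $k$ is the number of components of the general fibre of $\mathcal D$, multiplied by the degree of $N\to\mathcal D$.

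Outside a proper analytic subset, the complexified zigzag manifold of the original germ is locally isomorphic to the variety $N$ of $L_*$. Such a subset is nowhere dense in the real zigzag manifold. So, at a dense open set of real zigzags, $D_{u,z}$ is an arc of an irreducible curve of bidegree $(d_U,d_Z)$. Such an arc is Zariski dense in that curve.

Thus the bidegree is an invariant of the smooth germ. Moreover, **if all cones lie in hypersurfaces of degree at most $e$, then $d\le e$.**

## 4. Proof of Theorem 2

We construct a model with $k=1$ in (2).

Call a model *reduced* if
$$L=K_U(p,F)=K_Z(q,G).$$
This condition does not depend on the coordinates chosen in $K_U$ and $K_Z$.

A reduced model satisfies $L=K_UK_Z$. Indeed, the derivation $X/Xx$ preserves $K_Z(x)$. It therefore preserves the algebraic extension $K_UK_Z$, which must then contain $p$ and $F$.

**Lemma 4.1.** *A reduced model exists.*

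*Proof.* The field $L_0=\mathbb C(x,y,p,F)$ is preserved by $X$. Apply $X$ to the monic minimal equations of $\alpha$ and $\beta$ over $L_0$. By minimality, $X$ kills their coefficients. So $L_0\cap B$ has transcendence degree two, and $L_0$ is a model.

Choose coordinates $\alpha',\beta'\in L_0\cap B$, and put $L_1=\mathbb C(\alpha',\beta',q',G')\subset L_0$. By the dual argument, $L_1$ is a model. By construction it satisfies $L_1=K_Z(q',G')$.

Now choose coordinates $x',y'$ in $K_U=L_1\cap A$. Then
$$A(p',F')\subset AL_1\subset AL_0=A(p,F)=A(p',F').$$
Linear disjointness gives $[L_1:K_U(p',F')]=[AL_1:A(p',F')]=1$. ∎

**Fix a reduced model $L$ for which $m$ is as small as possible.**

**Lemma 4.2.** *If $Y$ is an irreducible surface dominating $U$, then the general fibre of $Y\times_UI^\circ\to Z$ is irreducible.*

*Proof.* Embed $\mathbb C(Y)$ in a finite Galois extension $K'\subset A$ of $K_U$. The variety $Y\times_UI^\circ$ is irreducible, and its function field lies in $LK'$. So it suffices to show that $K_Z$ is algebraically closed in $LK'$.

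Put $\widetilde K_Z=LK'\cap B$ and $\widetilde L=L\widetilde K_Z$. Since $\operatorname{Gal}(LK'/L)=\operatorname{Gal}(K'/K_U)$, we also have $\widetilde L=L\widetilde K_U$ for some field $\widetilde K_U$ between $K_U$ and $K'$. By linear disjointness, $\widetilde L\cap A=\widetilde K_U$ and
$$j:=[\widetilde L:L]=[\widetilde K_U:K_U]=[\widetilde K_Z:K_Z].$$
The model $\widetilde L=\widetilde K_U(p,F)=\widetilde K_Z(q,G)$ is reduced.

Its variety $\widetilde I^\circ\times_{\widetilde Z}\widetilde I^\circ$ is birational to $(I^\circ\times_ZI^\circ)\times_Z\widetilde Z$, and so has degree $jm$ over $U\times U$. Computed through $\widetilde U\times\widetilde U$, the same degree is $j^2\widetilde m$. Thus $\widetilde m=m/j$, and minimality forces $j=1$. ∎

For general $u$, the variety $Y=\mu^{-1}(u)\times_ZI^\circ$ is an irreducible surface, and it dominates $U$ through the second flag. The fibre of $Y\times_UI^\circ$ over $z$ is the fibre of $N$ over $(u,z)$. Irreducibility of fibres is a constructible condition. So Lemma 4.2 shows that the general fibre of $N\to U\times Z$ is irreducible. The general fibre of $\mathcal D$ is therefore irreducible too.

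**Lemma 4.3.** *The map $N\to\mathcal D$ is birational.*

*Proof.* By (1), the functions $x,y,\alpha,\beta,t$ form a transcendence basis of $\mathbb C(N)$, where $(x,y)$ belong to $u$ and $(\alpha,\beta)$ belong to $z$. The partial derivatives with respect to this basis preserve the intermediate field $\mathbb C(\mathcal D)=\mathbb C(U\times Z)(s,t)$.

Move the first flag $(u,w)$ along $w$, keeping the other two flags fixed. Then $\alpha,\beta,t$ are constant, while $dy/dx=s$ and $ds/dx=F(u,w)$. Therefore
$$F(u,w)=s_x+s\,s_y\in\mathbb C(\mathcal D).$$
Since the model is reduced, $\mathbb C(\mathcal D)$ contains every rational function of the first flag $(u,w)$. Dually, it contains every rational function of the third flag $(v,z)$. Since $L=K_UK_Z$, it also contains every rational function of the middle flag $(v,w)$. Hence it equals $\mathbb C(N)$. ∎

Thus $k=1$ in (2). It remains to interpret $m$ and $n$ as intersection numbers.

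Since $L=K_UK_Z$, we may take $I$ to be an irreducible divisor in $U\times Z$. Its general fibres $I_z\subset U$ and $I_u\subset Z$ are reduced and irreducible.

A *base point* is a point of $U$ lying on all paths. Blowing up a base point lowers the self-intersection of the general path. This self-intersection is always nonnegative, because the path moves. So finitely many blow-ups remove all base points. We do the same on $Z$.

A general path has only finitely many flags outside $I^\circ$, and a second general path avoids the corresponding points. By generic smoothness, the two paths meet transversally. So they have exactly $n$ common points, and the dual statement holds for pencils. In particular,
$$I_z^2=n,\qquad I_u^2=m.\tag{3}$$
This proves Theorem 2. ∎

## 5. Three lemmas on the model

We keep the model just constructed. Let $\mathcal I\to I$ be a projective resolution of singularities. For general $z$, the map $\iota:\mathcal I_z\to I_z\subset U$ is the normalisation of $I_z$. Let $\kappa$ be the number of points where $d\iota=0$.

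The first lemma is an instance of the classical method of the characteristic series.

**Lemma 5.1.** *We have $n\ge b$, and dually $m\ge a$. If $\kappa>0$, then $n\ge b+3$.*

*Proof.* Let $g$ be the genus of $\mathcal I_z$, and let $\delta=p_a(I_z)-g\ge0$. For $\xi\in T_zZ$, choose local lifts $\tilde\xi$ to $T\mathcal I$ along $\mathcal I_z$. The expression
$$\sigma_\xi=d\mu(\tilde\xi)\wedge d\iota$$
does not depend on the lift. It defines a global section of $\omega_{\mathcal I_z}\otimes\iota^*\omega_U^{-1}$. By adjunction and (3), this line bundle has degree $n-2\delta$.

At a general flag $(v,z)$, the section $\sigma_\xi$ vanishes exactly when $\xi$ is tangent to $\hat v$. So the sections $\sigma_\xi$ define the map $q:\mathcal I_z\to\mathbb P(T_zZ)$, which has degree $b$. They all vanish wherever $d\iota$ does. Hence
$$b\le n-2\delta-\kappa.$$
If $\kappa>0$, then $I_z$ is singular, so $\delta\ge1$. ∎

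**Lemma 5.2.** *If $a=b=1$ and $n\le3$, then the germ is flat.*

*Proof.* By Lemma 5.1, $\kappa=0$. The derivations $X$ and $V$ define line fields $\mathcal X\subset\ker d\nu$ and $\mathcal V\subset\ker d\mu$ on $\mathcal I$, regular outside a set of dimension at most one. Let $\Sigma$ be an irreducible surface along which they coincide.

Suppose that $\Sigma$ dominates $Z$. Then a general $\mathcal I_z$ meets $\Sigma$ at a point where its tangent line is $\mathcal X=\mathcal V\subset\ker d\mu$. This contradicts $\kappa=0$.

Suppose that $\Sigma$ dominates $U$. Then $\mathcal V$, and hence $\mathcal X$, is transverse to $\Sigma$ at a general point. The leaves of $\mathcal X$ through $\Sigma$ therefore fill an open set. Since $\nu$ is constant on these leaves, $\Sigma$ dominates $Z$, which we have just excluded.

Thus $\mathcal X$ and $\mathcal V$ are regular and distinct at *every* point of a general fibre of $\mu$, and of a general fibre of $\nu$.

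Since $a=1$, we have $\mathcal I\cong\mathbb P(TU)$ over a dense open subset of $U$. There $\mathcal X$ is spanned by $\partial_x+p\partial_y+F\partial_p$, with $F$ rational in $p$. Since $\mathcal X$ is nowhere vertical along a general fibre, $F$ has no pole at finite $p$. Exchanging $x$ and $y$ replaces $(p,F)$ by $(1/p,-F/p^3)$, so $F/p^3$ has no pole at $p=\infty$.

Hence $F$ is a polynomial in $p$ of degree at most three. Since $b=1$, the same holds for $G$. Now apply (F1). ∎

**Lemma 5.3.** *Suppose that $a=1$ or $b=1$. Then there are birational morphisms*
$$\phi:U\to S\subset\mathbb P^r,\qquad \chi:Z\to R\subset(\mathbb P^r)^*$$
*onto nondegenerate surfaces of degrees $n$ and $m$, such that $I$ is given by $\langle\phi(u),\chi(z)\rangle=0$. Moreover $2\le r\le1+\min(m,n)$, and the germ is flat if $r=2$.*

*Proof.* By symmetry, assume that $b=1$. Then the general path is rational, and two general points of $U$ lie on such a path. So the Albanese map of $U$ is constant, and $H^1(U,\mathcal O_U)=0$.

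Consequently $\operatorname{Pic}(U\times Z)=\operatorname{Pic}U\times\operatorname{Pic}Z$ [Ha, Exercise III.12.6]. By the Künneth formula, $I$ has an equation
$$\sum_{i=0}^r\phi_i(u)\chi_i(z)=0.$$
Here the $\phi_i$ are linearly independent sections of a line bundle on $U$, and the $\chi_i$ are linearly independent sections of a line bundle on $Z$. A common zero of the $\phi_i$, or of the $\chi_i$, would be a base point. So they define morphisms $\phi$ and $\chi$ with nondegenerate images $S$ and $R$.

The point $\chi(z)$ determines the curve $I_z$, and so it determines $(u,p,F)$ at a general point of that curve. Since the model is reduced, these data determine a general $z$. Thus $\chi$ is birational onto its image, and dually so is $\phi$.

The degrees of $S$ and $R$ follow from (3). A nondegenerate surface in $\mathbb P^r$ has degree at least $r-1$, which gives the bound on $r$. If $r=2$, the model is the geometry of lines in a plane, and (F1) applies. ∎

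Suppose now that $r=3$. Identify a general $u$ with its image in $S$. Let $u^\perp\subset(\mathbb P^3)^*$ be the plane consisting of the planes through $u$, and let $\tau\in u^\perp$ be the tangent plane of $S$ at $u$.

The pencil of $u$ maps birationally onto the irreducible plane curve $R\cap u^\perp$, which has degree $m$. Two planes through $u$ cut out the same tangent direction on $S$ exactly when they are collinear with $\tau$. So the direction map of the pencil is projection from $\tau$, and
$$a=m-\operatorname{mult}_\tau(R\cap u^\perp).\tag{4}$$

## 6. Proof of Theorem 3

A flat germ has a model with $a=b=m=n=1$, so its bidegree is $(1,1)$. Assume from now on that the germ is not flat, and use the model of Theorem 2. By duality, we may assume that
$$an=d_Z\le d_U=bm.$$

### Step 1. Numerical reduction

If $n=1$, then $b=1$ by Lemma 5.1, and the germ is flat by Lemma 5.3. So $n\ge2$, and dually $m\ge2$.

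The hypothesis gives $an\le3$. Hence $a=1$ and $n\in\{2,3\}$.

If $n=3$, then $\min(d_U,d_Z)=3$, so the hypothesis requires $bm\le4$. Lemma 5.2 excludes $b=1$, and therefore $m=2$.

In both cases $\min(m,n)=2$. By Lemma 5.3 we have $r=3$, and at least one of $S$ and $R$ is a quadric.

### Step 2. The dual variety of $S$ is a curve on $R$

By (4),
$$\operatorname{mult}_\tau(R\cap u^\perp)=m-1\ge1.\tag{5}$$
So the projective dual variety $\Gamma=S^\vee$ is contained in $R$.

Suppose that $\Gamma$ is a surface. Then $\Gamma=R$, and by biduality $S$ and $R$ are dual to each other. One of them is a quadric whose dual is a surface, so both are smooth quadrics. The general path is then a tangent plane section of $S$, which is a pair of lines. This contradicts its irreducibility.

Since $S$ is not a plane, $\Gamma$ is not a point. So $\Gamma$ is an irreducible curve, and $S=\Gamma^\vee$.

### Step 3. The case $n=3$ is impossible

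Here $S$ is a cubic and $R$ is a quadric. If $\Gamma\subset R$ is planar, it is a line or a conic. Its dual is then a line or a quadric cone, and not a cubic.

If $\Gamma$ is not planar, then $\Gamma^\vee$ is the tangent surface of the non-planar curve of osculating planes of $\Gamma$. It is singular along that curve. However, a general plane section of an irreducible cubic surface is an irreducible cubic curve, which has at most one singular point. So any curve in the singular locus of $S$ is a line. This is a contradiction.

### Step 4. The case $n=2$

Now $S$ is a quadric cone, and $\Gamma$ is a smooth conic in a plane $\Pi$.

As $u$ moves along a general generator of $S$, the point $\tau\in\Gamma$ stays fixed, while $u^\perp$ moves in a pencil of planes through $\tau$. All but finitely many of these planes cut $R$ in a curve of multiplicity $\operatorname{mult}_\tau R$ at $\tau$. By (5), $R$ has multiplicity $m-1$ at a general point of $\Gamma$.

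A general line in $\Pi$ meets $\Gamma$ twice and does not lie in $R$. Bézout's theorem gives $2(m-1)\le m$, so $m=2$. Lemmas 5.1 and 5.2 give $b=2$. The bidegree is therefore $(4,2)$.

Choose coordinates $[c_0:c_1:c_2:c_3]$ on $(\mathbb P^3)^*$ in which
$$\Gamma=\{c_3=0,\ c_0c_2=c_1^2\}.$$
The equation of $R$ is $c_0c_2-c_1^2+c_3\ell=0$, with $\ell$ linear. Complete the square by substitutions $c_i\mapsto c_i+\lambda_ic_3$ for $i\le2$. These fix $\Pi$ pointwise, and they give
$$R=\{c_0c_2-c_1^2=\lambda c_3^2\}.$$

The cone $S=\Gamma^\vee$ is the closure of the set of points $[x^2:2xy:y^2:-1]$. Use these $x,y\in A$ as coordinates. The paths are then the conics
$$c_0x^2+2c_1xy+c_2y^2=1,\qquad c_0c_2-c_1^2=\lambda.$$
Implicit differentiation gives
$$xy'-y=-\frac1{c_1x+c_2y},\qquad y''=-\frac{\lambda}{(c_1x+c_2y)^3}.$$
Hence
$$y''=\lambda\,(xy'-y)^3.\tag{6}$$
Since the germ is not flat, $\lambda\ne0$. The description by conics shows that (6) is invariant under the linear action of $\mathrm{SL}_2$.

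### Step 5. Real forms

Consider a real flag outside a proper analytic subset. By Step 4, the complexified germ there is holomorphically equivalent to a germ of (6) at a point $(x,y)\ne(0,0)$. It is not flat, by (F1) and analyticity.

By (F2), its point symmetry algebra is exactly $\mathfrak{sl}_2(\mathbb C)$. This algebra is transitive on points, and its isotropy is spanned by a nilpotent element.

The original equation is real, so complex conjugation preserves its symmetry algebra. The real symmetries therefore form a real form of $\mathfrak{sl}_2(\mathbb C)$. This real form is transitive on the real surface, and its isotropy is spanned by a nonzero nilpotent element. Since $\mathfrak{su}(2)$ has no such element, the real form is $\mathfrak{sl}_2(\mathbb R)$.

All nilpotent lines in $\mathfrak{sl}_2(\mathbb R)$ are conjugate, and a transitive local action is determined by its isotropy. So there are real coordinates $(x,y)$ in which the action is the linear one near $(1,0)$.

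The equation is cubic in the slope, so it extends to all directions. Write it with $y$ as the independent variable:
$$x''=\Phi(x,y,x').$$
The shears $(x,y)\mapsto(x+\epsilon y,y)$ fix $(1,0)$, translate $x'$ and preserve $x''$. Hence $\Phi(1,0,\cdot)$ is constant.

Equivalently, the equation at $(1,0)$ is $y''=c\,(y')^3$ with $c\in\mathbb R$. There it agrees with the invariant equation $y''=c\,(xy'-y)^3$. By transitivity, the two equations agree near $(1,0)$. We have $c\ne0$, and a dilation makes $c=\pm1$. This is case 2.

### Step 6. Case 2 occurs

For $\lambda=\pm1$, the surfaces $S$ and $R$ of Step 4 give a model of (6) with $m=n=2$. We have $S^\vee\subset R$, whereas the smooth quadric $R^\vee$ is not contained in the cone $S$. So (4) and its dual give $a=1$ and $b=2$.

By (2), the bidegree is $(4,2)$ or $(2,1)$. The second possibility has been excluded above. Thus case 2 occurs with both signs, and case 3 occurs by duality.

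### Step 7. Degree eight

Let $h$ be a real squarefree polynomial of degree six with $h(0)>0$. Let $J$ be the Jacobian of the genus-two curve $\eta^2=h(\xi)$. Let $\Theta\subset J$ be its Abel–Jacobi image, based at the real point $(0,\sqrt{h(0)})$. Put
$$U=Z=J,\qquad I=\{(u,z):u-z\in\Theta\}.$$
These varieties are defined over $\mathbb R$, so the real germ at $(0,0)$ is Nash in algebraic charts.

In the flat coordinates $x=\int d\xi/\eta$ and $y=\int\xi\,d\xi/\eta$, the paths satisfy $y'=\xi$ and $y''=\eta$. Their equation is therefore
$$y''=\sqrt{h(y')}.$$

The function $\xi$ has degree two on $\Theta$, so $a=b=2$. Also $m=n=\Theta^2=2$. By (2), $d\in\{2,4,8\}$. The germ is not flat, by (F1), so the classification above gives $d=8$.

By the transformation rules for $p$ and $F$, an equivalence of germs preserves the function field $\mathbb C(p,F)$ of the pencil at the base point. Here that field is the function field of $\eta^2=h(\xi)$. So non-isomorphic curves give inequivalent germs. Real sextics give a three-parameter family of pairwise non-isomorphic curves of genus two. This completes the proof of Theorem 3. ∎

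*Proof of Corollary 4.* The cones of the germ at any flag are contained in the cones of the whole geometry. By Theorem 1 the germ is algebraic, and by §3 it has $d\le5$. By Theorem 3 it is flat. Dunajski's ellipses have sextic cones and are not flat, so the bound is sharp. ∎

## References

[BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[BHN] G. Bor, L. Hernández Lamoneda, P. Nurowski, *The dancing metric, $G_2$-symmetry and projective rolling*, Trans. Amer. Math. Soc. 370 (2018); arXiv:1506.00104.

[BM] S. Bochner, W. T. Martin, *Several Complex Variables*, Princeton University Press, 1948.

[C] É. Cartan, *Sur les variétés à connexion projective*, Bull. Soc. Math. France 52 (1924), 205–241.

[D] M. Dunajski, *Twistor theory of dancing paths*, SIGMA 18 (2022), 027; arXiv:2201.04717.

[FK] T. Frelik, W. Kryński, *Rigidity theorems for cone structures*, arXiv:2608.12907.

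[H] J. Harris, *Algebraic Geometry: A First Course*, Springer, 1992.

[Ha] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.

[K] W. Kryński, *Cone structures and path geometries with constant torsion*, arXiv:2508.10564.

[KKE] W. Kucharz, K. Kurdyka, A. El-Siblani, *Separately Nash and arc-Nash functions over real closed fields*, Bull. London Math. Soc. 53 (2021).

[KM1] W. Kryński, O. Makhmali, *The Cayley cubic and differential equations*, arXiv:1901.00958.

[KM2] W. Kryński, O. Makhmali, *Lewy curves in para-CR geometry*, arXiv:2406.04798.

[T] A. Tresse, *Détermination des invariants ponctuels de l'équation différentielle ordinaire du second ordre $y''=\omega(x,y,y')$*, Hirzel, Leipzig, 1896.
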